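\documentclass[11pt, reqno]{amsart}

\usepackage[margin=2.71cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\infl}{\operatorname{inf}}
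\newcommand{\Int}{\operatorname{Int}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Isosht}{\operatorname{Isosht}}
\newcommand{\Kt}{\operatorname{Kt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Kottwitz gerbes and isoshtukas via Lang's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a global function field. Iakovenko proved that the category of representations of the Kottwitz gerbe $\Kt_F$ is equivalent to the category of Drinfeld isoshtukas. We give a short direct proof. Lang's theorem provides an explicit model of the gerbe attached to each finite Galois extension of $F$, and for this model the equivalence is an instance of Galois descent. Neither the classification of isoshtukas nor local duality is used. The description of $B(F,G)$ by isoshtukas with $G$-structure follows for every linear algebraic group $G$.
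\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Context}
Let $F$ be a global function field with field of constants $k=\F_q$. Fix an algebraic closure $\F$ of $k$, and let $\sigma$ be its $q$-power automorphism. An \emph{isoshtuka}, or $\varphi$-space in the terminology of Drinfeld \cite{Dr}, is a finite-dimensional vector space $V$ over $\breve F=F\otimes_k\F$ with a $\sigma$-linear bijection $\varphi:V\to V$. Isoshtukas form an $F$-linear tensor category $\Isosht_F$.

Class field theory supplies a second tensor category. For a finite Galois extension $K/F$, let $V_K$ be the set of places of $K$, and let $\D_{K/F}$ be the pro-torus over $F$ with character module
\[
X_K=\Big\{\sum n_v v\in\zz[V_K] \;\Big|\; \sum n_v=0\Big\}.
\]
Tate \cite{Tate} defined a canonical class $\alpha_{K/F}\in H^2(\Gal(K/F),\D_{K/F}(K))$. From the corresponding extensions
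\begin{equation}\label{Extension}
1\to\D_{K/F}(K)\to\Kt_{K/F}\to\Gal(K/F)\to1
\end{equation}
Kottwitz \cite{Kot} built a pointed set $B(F,G)$ for each linear algebraic (that is, smooth affine) group $G$ over $F$. The limit of these extensions is the Kottwitz gerbe $\Kt_F$. Our subject is the following theorem, the main result of \cite{Iak} on function fields.

\begin{theorem}[Iakovenko {\cite[Theorems 12.1 and 12.2]{Iak}}]\label{Main}
There is an $F$-linear tensor equivalence $\Rep(\Kt_F)\simeq\Isosht_F$. For every linear algebraic group $G$ over $F$, the set $B(F,G)$ is in bijection with the set of isomorphism classes of exact $F$-linear tensor functors $\Rep(G)\to\Isosht_F$.
\end{theorem}

This answers a question raised by Hamacher and Kim \cite{HK}, and it plays a role in recent work on geometrization over function fields \cite{LH,Dil}. The only earlier proof that we know is the original one, which compares two classes in the fpqc cohomology of $\D_F=\varprojlim\D_{K/F}$. It finds the band of $\Isosht_F$ from Drinfeld's classification of isoshtukas, proves a local-global principle for $H^2(F,\D_F)$, and matches the local classes by means of local Tate duality and Drinfeld's description of the isocrystals attached to an isoshtuka. The passage to $B(F,G)$ uses a comparison theorem for non-abelian $H^2$.

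\subsection{Summary of contents and main results}
We prove Theorem \ref{Main} without any of these ingredients, by writing down the functor. Besides the class field theory needed to define $\Kt_F$, the equivalence requires only Lang's theorem and Galois descent. We do not discuss the results of \cite{Iak} on local fields and number fields.

Section \ref{SecDef} contains the definitions. In Section \ref{SecLang} we consider the ring $\breve K=K\otimes_k\F$, on which $\Gal(K/F)$ and $\sigma$ act through different factors, and we obtain an exact sequence
\begin{equation}\label{KeySeq}
1\to K^\times\to\breve K^\times\xrightarrow{\,1-\sigma\,}\breve K^\times\xrightarrow{\ \kappa\ }X_K\to0 .
\end{equation}
As $X_K$ is a free abelian group, $\kappa$ has a section $b\in\Hom(X_K,\breve K^\times)=\D_{K/F}(\breve K)$. Section \ref{SecClass} shows that $b$ determines the gerbe.

\begin{theorem}[Theorem \ref{Model}]
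The extension \eqref{Extension} is isomorphic to
\[
\big\{(c,\gamma)\in\D_{K/F}(\breve K)\rtimes\Gal(K/F)\;\big|\;c/\sigma(c)=\gamma(b)/b\big\}.
\]
\end{theorem}

If $W$ is a representation of this group, then $W\otimes_k\F$ with the operator $b\sigma$ descends from $K$ to $F$. In Section \ref{SecComparison} this yields a refinement of Theorem \ref{Main} at each finite level.

\begin{theorem}[Theorem \ref{Comparison}]
The category $\Rep(\Kt_{K/F})$ is equivalent to the category of isoshtukas $V$ such that $V\otimes_FK$ has a $\breve K$-basis of eigenvectors of $\varphi$. These equivalences are compatible as $K$ grows, and every isoshtuka has such a basis for some $K$.
\end{theorem}

The statement about $B(F,G)$ is deduced in Section \ref{SecG}.

Several of the ideas come from earlier work. The sequence \eqref{KeySeq} amounts to the classification of isoshtukas of rank one, which Hamacher and Kim \cite[\S2.5]{HK} obtained from Lang's theorem and Hilbert's Theorem 90. Our proof of it is an id\`elic version of theirs. The description of the local fundamental class by a sequence of this kind is classical (see \cite[XIII, \S5]{Serre} and its exercises, and \cite{Crew} for a treatment by isocrystals). The middle of \eqref{KeySeq} computes Weil-\'etale cohomology of $\Gm$, which Burns \cite{Burns} related to Tate's class. Theorem \ref{Model} should be seen as an explicit form of that relation at the generic point. Finally, passing to a high power of $\varphi$, as we do in Lemma \ref{Splitting}, is Drinfeld's device \cite{Dr}. What we add is the functor, and the observation that it reduces the whole theorem to rank one. The facts just mentioned are proved below in the form in which we use them.

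\section{Kottwitz gerbes and their representations}\label{SecDef}
Throughout, $K\subset L$ denote finite Galois extensions of $F$ inside a fixed separable closure $F^{\mathrm{sep}}$. We write $\Gamma$ or $\Gamma_{K/F}$ for $\Gal(K/F)$, and $\Gamma_v$ for the stabilizer of $v\in V_K$. The subfield of $\F$ of degree $n$ over $k$ is $k_n$. For a $K$-algebra $R$ we have $\D_{K/F}(R)=\Hom(X_K,R^\times)$. Galois groups act on homomorphisms by $(\gamma d)(x)=\gamma(d(\gamma^{-1}x))$.

\subsection{Fundamental classes}
Let $E$ be a global function field or a local field over $k$, and let $k_E$ be the algebraic closure of $k$ in $E$. In the global case, let $C_E$ be the id\`ele class group and $\deg_E:C_E\to\zz$ the degree over $k_E$. In the local case, let $C_E=E^\times$ and let $\deg_E$ be the normalized valuation.

For a Galois extension $E'/E$ of degree $n$, class field theory \cite{AT,Serre} gives an isomorphism
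\[
\inv:H^2(\Gal(E'/E),C_{E'})\to\tfrac1n\zz/\zz\subset\QQ/\zz ,
\]
and inflation preserves $\inv$. The \emph{fundamental class} is the class of invariant $1/n$. The normalization is the usual one: if $E'/E$ is a constant field extension with arithmetic Frobenius $\phi$, and $a$ is a $2$-cocycle, then
\begin{equation}\label{Invariant}
\inv(a)=\frac{\deg_E(z)}{n},\qquad\text{where } z=\prod_{i=0}^{n-1}a_{\phi^i,\phi}\in C_E .
\end{equation}

\subsection{Tate's class}\label{SecTate}
For a pair of $\Gamma$-modules $A\supset A'$ put
\[
\HH(A,A')=\{f\in\Hom(\zz[V_K],A)\mid f(X_K)\subset A'\}.
\]
Restriction to $X_K$, evaluation at a place $v$, and evaluation at any place modulo $A'$ define maps
\begin{equation}\label{ThreeMaps}
r:\HH(A,A')\to\Hom(X_K,A'),\qquad \ev_v:\HH(A,A')\to A,\qquad \overline{\ev}:\HH(A,A')\to A/A'.
\end{equation}
They are natural in the pair. The first and third are $\Gamma$-equivariant, and the second is $\Gamma_v$-equivariant.

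By \cite{Tate} (see also \cite[\S6]{Kot}), there is a unique class $\alpha\in H^2(\Gamma,\HH(\A_K^\times,K^\times))$ such that
\begin{itemize}
\item[(T1)] $\overline{\ev}(\alpha)\in H^2(\Gamma,C_K)$ is the global fundamental class;
\item[(T2)] for every $v$, the class $\ev_v(\alpha|_{\Gamma_v})\in H^2(\Gamma_v,\A_K^\times)$ is the image of the local fundamental class under $K_v^\times\hookrightarrow\A_K^\times$.
\end{itemize}
By definition $\alpha_{K/F}=r(\alpha)$, and $\Kt_{K/F}$ is any extension \eqref{Extension} with this class.

\subsection{Representations}\label{SecReps}
\begin{definition}
A representation of $\Kt_{K/F}$ is a finite-dimensional graded $K$-vector space $W=\bigoplus_{x\in X_K}W_x$ with an action $\rho$ of $\Kt_{K/F}$, such that $d\in\D_{K/F}(K)$ acts on $W_x$ by the scalar $d(x)$, and an element above $\gamma\in\Gamma$ acts $\gamma$-linearly and maps $W_x$ to $W_{\gamma x}$. Morphisms are the graded $K$-linear equivariant maps. The resulting tensor category is $\Rep(\Kt_{K/F})$.
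\end{definition}

For $K\subset L$, the formula $v\mapsto\sum_{w|v}[L_w:K_v]\,w$ defines $\iota:X_K\to X_L$ and, dually, $\iota^*:\D_{L/F}\to\D_{K/F}$. Let $\Kt_{K/F}^{\infl}$ be the extension obtained from \eqref{Extension} by pulling back to $\Gamma_{L/F}$ and pushing out to $\D_{K/F}(L)$. It acts on $W\otimes_KL$ for every representation $W$ of $\Kt_{K/F}$. A \emph{transition map} is a homomorphism
\[
\eta:\Kt_{L/F}\to\Kt_{K/F}^{\infl}
\]
that induces $\iota^*$ on the kernels and the identity on $\Gamma_{L/F}$. Transition maps exist by \cite[\S8]{Kot}, and we shall exhibit one in Section \ref{SecTransition}. Pulling back $W\otimes_KL$ gives an exact tensor functor $\eta^*:\Rep(\Kt_{K/F})\to\Rep(\Kt_{L/F})$. Choose a tower $K_1\subset K_2\subset\cdots$ with union $F^{\mathrm{sep}}$, and a transition map for each step. Then
\begin{equation}\label{Colimit}
\Rep(\Kt_F)=\varinjlim_n\Rep(\Kt_{K_n/F}).
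\end{equation}

\subsection{Independence of choices}\label{SecChoices}
We recall the standard vanishing result (cf.\ \cite{Kot}) that makes this definition unambiguous. For a $\Gamma$-stable set $S\subset V_K$, let $\D_{K,S}$ be the quotient of $\D_{K/F}$ with character module $X_K\cap\zz[S]$.

\begin{lemma}\label{Vanishing}
Suppose that every decomposition group in $\Gamma$ is the stabilizer of a place in $S$. Then $H^1(\Gamma_{L/F},\D_{K,S}(L))=0$.
\end{lemma}
\begin{proof}
Use the exact sequence $1\to L^\times\to\Hom(\zz[S],L^\times)\to\D_{K,S}(L)\to1$. By Shapiro's lemma and Hilbert's Theorem 90, our group embeds in the kernel of $\Br(F)\to\prod_{v\in S}\Br(K^{\Gamma_v})$. Every completion of $F$ contains a copy of some $K^{\Gamma_v}$ with $v\in S$. A class in this kernel is thus locally trivial, hence trivial.
\end{proof}

Two transition maps differ by a $1$-cocycle of $\Gamma_{L/F}$ in $\D_{K/F}(L)$. By the case $S=V_K$ of the lemma they are conjugate under $\D_{K/F}(L)$, so they define isomorphic tensor functors. We are therefore free to choose the extensions and the transition maps in \eqref{Colimit}.

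\begin{remark}
Formula \eqref{Colimit} is the explicit definition in \cite[\S5.3]{Iak}. One may instead define $\Kt_F$, as in \cite[\S4.7]{Iak}, to be the fpqc gerbe banded by $\D_F$ whose class maps to Tate's class in $H^2(F,\D_{K,S})$, that is, to the image of $\alpha_{K/F}$, for all $K$ and all large finite $S$. This gives the same category. Indeed, the gerbe of fibre functors of \eqref{Colimit} is the limit of the gerbes with classes $\alpha_{K_n/F}$, so it has the required images. These images determine its class, because the kernel of $H^2(F_{\mathrm{fpqc}},\D_F)\to\varprojlim H^2(F,\D_{K,S})$ is $\varprojlim^1H^1(F,\D_{K,S})$ (see \cite[\S3.1]{BS}), which is zero by Lemma \ref{Vanishing}. Finally, a Tannakian category is the category of representations of its gerbe of fibre functors \cite{Del}.
\end{remark}

\section{Lang sequences}\label{SecLang}
Let $\breve A$ be a multiplicative abelian group with an automorphism $\sigma$, and write $1-\sigma$ for the map $c\mapsto c/\sigma(c)$. An exact sequence
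\[
1\to A\to\breve A\xrightarrow{\,1-\sigma\,}\breve A\xrightarrow{\ \kappa\ }N\to0
\]
will be called a \emph{Lang sequence} and abbreviated to $(A,\breve A,N)$. Exactness says that $A$ is the group of invariants $\breve A^\sigma$ and $N$ is the group of coinvariants $\breve A_\sigma$. We construct four such sequences using Lang's theorem \cite{Lang}: if $H$ is a smooth connected commutative algebraic group over $k$, then $1-\sigma$ is surjective on $H(\F)$.

\subsection{Functions and id\`eles over $\F$}
Let $Y$ be the smooth projective curve over $k$ with function field $K$, and let $\breve Y=Y\times_k\F$. The ring $\breve K=K\otimes_k\F$ is the product of the function fields of the components of $\breve Y$, and $\sigma$ permutes these components cyclically. In particular,
\begin{equation}\label{Unit}
\text{if } 0\ne f\in\breve K \text{ and } \sigma(f)\in\breve K^\times f, \text{ then } f\in\breve K^\times,
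\end{equation}
since the set of components on which $f$ is non-zero is $\sigma$-stable.

For a place $v$ with $K_v=k_v(\!(t)\!)$, put $\breve K_v=(k_v\otimes_k\F)(\!(t)\!)$. This is the product of the completions of $\breve K$ at the points $y\in\breve Y$ above $v$, which form one $\sigma$-orbit. Let $\breve\A_K$ be the restricted product of the $\breve K_v$, and put $\breve C_K=\breve\A_K^\times/\breve K^\times$. Define
\[
\kappa_v:\breve K_v^\times\to\zz,\quad a\mapsto\sum_{y|v}\ord_y(a),
\qquad\qquad
\kappa:\breve\A_K^\times\to\zz[V_K],\quad a\mapsto\sum_v\kappa_v(a)\,v .
\]
Principal divisors have degree zero, so $\kappa$ induces maps $\breve K^\times\to X_K$ and $\breve C_K\to\zz[V_K]/X_K=\zz$, also denoted by $\kappa$.

\begin{propos}\label{LangSeqs}
These maps define Lang sequences
\[
\mathrm{(a)}\ (K_v^\times,\breve K_v^\times,\zz),\qquad
\mathrm{(b)}\ (\A_K^\times,\breve\A_K^\times,\zz[V_K]),\qquad
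\mathrm{(c)}\ (K^\times,\breve K^\times,X_K),\qquad
\mathrm{(d)}\ (C_K,\breve C_K,\zz).
\]
The first is a sequence of $\Gamma_v$-modules, and the others are sequences of $\Gamma$-modules.
\end{propos}
\begin{proof}
Equivariance is clear, as are the invariants in (a), (b) and (c). The group $(k_v\otimes_k\F)[\![t]\!]^\times$ is complete for a filtration whose graded pieces are the $\F$-points of $\Res_{k_v/k}\Gm$ and $\Res_{k_v/k}\mathbb{G}_a$. Hence $1-\sigma$ is surjective on it. As coinvariants are right exact, the groups $\breve K_v^\times$, $\breve\A_K^\times$ and $\breve C_K$ have the same coinvariants as their quotients
\[
\textstyle\bigoplus_{y|v}\zz y,\qquad \Div(\breve Y),\qquad \Pic(\breve Y).
\]
Lang's theorem for the abelian variety $\Pic^0_{Y/k}$ lets us replace the last group by $\zz[\pi_0(\breve Y)]$. The coinvariants of a permutation module are free on the set of orbits, so we get $\zz$, $\zz[V_K]$ and $\zz$. This proves (a) and (b). The snake lemma for $1\to\breve K^\times\to\breve\A_K^\times\to\breve C_K\to1$ now gives an exact sequence
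\[
1\to C_K\to(\breve C_K)^\sigma\to(\breve K^\times)_\sigma\xrightarrow{\ \kappa\ }\zz[V_K]\to\zz\to0 .
\]
Both (c) and (d) follow once we know that the arrow $\kappa$ here is injective.

Let $a\in\breve K^\times$ satisfy $\kappa(a)=0$, and choose $n$ with $a\in K\otimes_kk_n$. The element $a_n=a\,\sigma(a)\cdots\sigma^{n-1}(a)$ lies in $K^\times$ and is killed by $\kappa$. On $K^\times$ we have $\kappa_v=[k_v:k]\ord_v$, so $a_n$ is a constant and thus a root of unity. Since $a_{mn}=a_n^m$, we may enlarge $n$ so that $a_n=1$. Then $a\sigma$ defines a semilinear action of $\Gal(k_n/k)$ on the $k_n$-vector space $K\otimes_kk_n$. By Galois descent there is $c\neq0$ with $a\sigma(c)=c$. By \eqref{Unit}, $c$ is a unit, and $a=c/\sigma(c)$.
\end{proof}

\subsection{Change of field}
Let $w\in V_L$ lie above $v\in V_K$, with ramification index $e$ and residue degree $f$. Over each point $y|v$ there are $f$ points above $w$, each with ramification index $e$. Therefore, with subscripts indicating the field,
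\begin{equation}\label{Change}
\kappa_w=[L_w:K_v]\,\kappa_v\ \text{ on }\breve K_v^\times,\qquad
\kappa_L=\iota\circ\kappa_K\ \text{ on }\breve K^\times,\qquad
\kappa_L=[L:K]\,\kappa_K\ \text{ on }\breve C_K .
\end{equation}

\section{An explicit model of the Kottwitz gerbe}\label{SecClass}
Fix a homomorphism $b=b_K:X_K\to\breve K^\times$ with $\kappa\circ b=\id$. It exists by Proposition \ref{LangSeqs}(c), because $X_K$ is a free abelian group. The goal of this section is the following result.

\begin{theorem}\label{Model}
The group
\begin{equation}\label{ModelEq}
\big\{(c,\gamma)\in\D_{K/F}(\breve K)\rtimes\Gamma\;\big|\;c/\sigma(c)=\gamma(b)/b\big\}
\end{equation}
is an extension of $\Gamma$ by $\D_{K/F}(K)$ with class $\alpha_{K/F}$.
\end{theorem}

\subsection{The boundary map}
A Lang sequence $(A,\breve A,N)$ of modules over a finite group $\Delta$ gives a homomorphism $\partial:N^\Delta\to H^2(\Delta,A)$, the composite of two connecting maps. It is natural in the sequence and in the group. To compute $\partial(x)$, choose $s\in\breve A$ with $\kappa(s)=x$, and then elements $c_\gamma\in\breve A$ satisfying the first of the equations
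\begin{equation}\label{Boundary}
c_\gamma/\sigma(c_\gamma)=\gamma(s)/s,\qquad\qquad a_{\gamma,\delta}=c_\gamma\,\gamma(c_\delta)\,c_{\gamma\delta}^{-1}.
\end{equation}
The second equation defines a cocycle representing $\partial(x)$.

\subsection{Fundamental classes as boundaries}
\begin{lemma}\label{Fundamental}
For the sequences \textup{(a)} and \textup{(d)} of Proposition \ref{LangSeqs}, $\partial(1)$ is the fundamental class.
\end{lemma}
\begin{proof}
We treat both cases together. Let $E'/E$ be $K_v/F_u$, with $u$ the place below $v$, or $K/F$, and let $n$ be its degree. Write the sequence as $(C_{E'},\breve C_{E'},\zz)$, with last map $\kappa$ and boundary $\partial_{E'}$.

Let $E_n/E$ be the constant field extension of degree $n$, and put $E''=E'E_n$. In the local case these are again completions of finite Galois extensions of $F$. By \eqref{Change} and naturality, inflation to $E''$ gives
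\[
\infl\partial_{E'}(1)=[E'':E']\,\partial_{E''}(1)=[E'':E_n]\,\partial_{E''}(1)=\infl\partial_{E_n}(1).
\]
So $\partial_{E'}(1)$ and $\partial_{E_n}(1)$ have the same invariant, and we may assume that $E'=E_n$.

Let $d=[k_E:k]$. The set $P=\Spec(k_{E'}\otimes_k\F)$ has $nd$ elements, permuted cyclically by $\sigma$. Taking the valuation, respectively the degree, on each component defines a map $\mu:\breve C_{E'}\to\zz[P]$. It commutes with $\sigma$ and with the Frobenius $\phi$ of $E'/E$, and $\kappa$ is the sum of its coordinates. On $k_{E'}\otimes_k\F$ the automorphism $\phi\sigma^d$ is the $q^d$-power map, which fixes all idempotents. Hence on $\zz[P]$ we have
\[
\phi-1=\sigma^{-d}-1=(1-\sigma)\theta,\qquad\text{where }\theta=\sigma^{-1}+\dots+\sigma^{-d}.
\]
Take $s$, $c_\gamma$ and $a$ as in \eqref{Boundary}, with $\kappa(s)=1$. Then $\mu(c_\phi)-\theta\mu(s)$ is killed by $1-\sigma$, so its $nd$ coordinates are equal. Summing them gives
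\[
\kappa(c_\phi)\equiv d\pmod{nd}.
\]
Now $z=\prod_ia_{\phi^i,\phi}=\prod_i\phi^i(c_\phi)$, so $\kappa(z)=n\kappa(c_\phi)$. On the other hand $z\in C_E$, so each coordinate of $\mu(z)$ is $\deg_E(z)$, and $\kappa(z)=nd\deg_E(z)$. Thus $\deg_E(z)=\kappa(c_\phi)/d\equiv1\pmod n$, and $\inv(a)=1/n$ by \eqref{Invariant}.
\end{proof}

\subsection{Proof of Theorem \ref{Model}}
Applying the exact functor $\Hom(X_K,-)$ to (c) gives a Lang sequence
\begin{equation}\label{SeqD}
\big(\D_{K/F}(K),\ \D_{K/F}(\breve K),\ \Hom(X_K,X_K)\big)
\end{equation}
in which $b$ lifts the identity. By \eqref{Boundary} with $s=b$, the group \eqref{ModelEq} is an extension of $\Gamma$ by $\D_{K/F}(K)$ with class $\partial(\id_{X_K})$.

For any place $v$ we have $\zz[V_K]=X_K\oplus\zz v$. So $\HH(A,A')\simeq\Hom(X_K,A')\times A$ as abelian groups, naturally in the pair. It follows from (b) and (c) that
\[
\big(\HH(\A_K^\times,K^\times),\ \HH(\breve\A_K^\times,\breve K^\times),\ \HH(\zz[V_K],X_K)\big)
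\]
is a Lang sequence. Let $\beta\in H^2(\Gamma,\HH(\A_K^\times,K^\times))$ be the boundary of the identity of $\zz[V_K]$. The maps $r$, $\ev_v$ and $\overline{\ev}$ of \eqref{ThreeMaps} send this sequence to \eqref{SeqD}, (b) and (d), respectively. Consequently
\[
r(\beta)=\partial(\id_{X_K}),\qquad \ev_v(\beta|_{\Gamma_v})=\partial(v),\qquad \overline{\ev}(\beta)=\partial(1).
\]
The inclusion $\breve K_v^\times\hookrightarrow\breve\A_K^\times$ maps (a) to (b) and sends $1\in\zz$ to $v$, so $\partial(v)$ is the image of the local class $\partial(1)$. By Lemma \ref{Fundamental}, $\beta$ satisfies (T1) and (T2). Hence $\beta=\alpha$ and $\partial(\id_{X_K})=\alpha_{K/F}$. \qed

\section{Comparison with isoshtukas}\label{SecComparison}
From now on $\Kt_{K/F}$ is the group \eqref{ModelEq}. For an isoshtuka $V$, put $V_K=V\otimes_FK$, a free $\breve K$-module to which $\varphi$ extends $K$-linearly. We call $V$ \emph{$K$-split} if $V_K$ has a basis $(e_i)$ with $\varphi(e_i)\in\breve K^\times e_i$. Clearly a $K$-split isoshtuka is $L$-split.

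\begin{theorem}\label{Comparison}
For each $K$ there is an exact, fully faithful, $F$-linear tensor functor
\[
\Phi_K:\Rep(\Kt_{K/F})\to\Isosht_F
\]
whose essential image consists of the $K$-split isoshtukas. These functors induce a tensor equivalence $\Rep(\Kt_F)\simeq\Isosht_F$.
\end{theorem}

\subsection{The functor}
By Galois descent along $K/F$, the functor $V\mapsto V_K$ identifies isoshtukas with finite free $\breve K$-modules carrying a $\sigma$-linear bijection $\varphi$ and a semilinear action $(t_\gamma)$ of $\Gamma$ that commutes with $\varphi$.

Let $W$ be a finite-dimensional $X_K$-graded vector space over $K$, and put $\breve W=W\otimes_k\F$. For $c\in\D_{K/F}(\breve K)$, let $\nu(c)$ be the operator that multiplies $\breve W_x$ by $c(x)$. Set
\begin{equation}\label{DefPhi}
\varphi=\nu(b)\circ\sigma .
\end{equation}
Suppose moreover that $W$ is a representation of $\Kt_{K/F}$, and extend $\rho$ to $\breve W$ by $\F$-linearity. Then $\rho(c,\gamma)$ commutes with $\sigma$, and $\rho(c,\gamma)\nu(c')=\nu(\gamma c')\rho(c,\gamma)$ for all $c'\in\D_{K/F}(\breve K)$. Set
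\begin{equation}\label{DefT}
t_\gamma=\nu(c)^{-1}\rho(c,\gamma)\qquad\text{for any }(c,\gamma)\in\Kt_{K/F}.
\end{equation}
This does not depend on $c$, because $\rho=\nu$ on $\D_{K/F}(K)$. The commutation rule gives $t_\gamma t_\delta=t_{\gamma\delta}$ and
\[
t_\gamma\varphi=\nu\big(\gamma(b)/c\big)\,\rho(c,\gamma)\,\sigma,\qquad
\varphi t_\gamma=\nu\big(b/\sigma(c)\big)\,\rho(c,\gamma)\,\sigma .
\]
These two operators are equal by the equation defining \eqref{ModelEq}. We obtain an isoshtuka
\[
\Phi_K(W)=(\breve W^\Gamma,\varphi),\qquad \Phi_K(W)_K=\breve W .
\]
The functor $\Phi_K$ is exact and $F$-linear. It is a tensor functor because $\sigma$, $\rho$ and $\nu$ all act diagonally on tensor products.

\subsection{Full faithfulness}
For any graded space $W$ as above, the operator \eqref{DefPhi} remembers $W$ and its grading:
\begin{equation}\label{Eigen}
W_x=\{m\in\breve W\mid\varphi(m)=b(x)\,m\}.
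\end{equation}
To see this, take a basis $(e_i)$ of $W$ with $e_i\in W_{x_i}$. A vector $m=\sum f_ie_i$ lies in the right-hand side exactly when $b(x_i)\sigma(f_i)=b(x)f_i$ for all $i$. If such an $f_i$ is non-zero, it is a unit by \eqref{Unit}. Applying $\kappa$ gives $x_i=x$, and then $\sigma(f_i)=f_i$, so $f_i\in K$.

By \eqref{Eigen}, a $\breve K$-linear map $\breve W\to\breve W'$ commutes with $\varphi$ if and only if it comes from a graded $K$-linear map $W\to W'$. Such a map commutes with $\nu$. By \eqref{DefT}, it commutes with all $t_\gamma$ if and only if it commutes with $\rho$. Hence $\Phi_K$ is fully faithful.

\subsection{The essential image}
A homogeneous basis of $W$ shows that $\Phi_K(W)$ is $K$-split. Conversely, suppose that $V_K$ has a basis with $\varphi(e_i)=a_ie_i$ and $a_i\in\breve K^\times$. Put $x_i=\kappa(a_i)$. By Proposition \ref{LangSeqs}(c), we can write $a_i/b(x_i)=f_i/\sigma(f_i)$ with $f_i\in\breve K^\times$. After replacing $e_i$ by $f_ie_i$, we have $\varphi(e_i)=b(x_i)e_i$. Let $W=\bigoplus Ke_i$, with $e_i$ in degree $x_i$. Then $V_K=\breve W$, and $\varphi$ is given by \eqref{DefPhi}.

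Let $t_\gamma=1\otimes\gamma$ be the natural action on $V_K$. For $(c,\gamma)\in\Kt_{K/F}$ and $m\in W_x$, put $m'=c(\gamma x)\,t_\gamma(m)$. Since $t_\gamma$ commutes with $\varphi$, and $\sigma(c)\gamma(b)=bc$, we find
\[
\varphi(m')=\big(\sigma(c)\gamma(b)\big)(\gamma x)\;t_\gamma(m)=b(\gamma x)\,m' .
\]
So $m'\in W_{\gamma x}$ by \eqref{Eigen}. In particular $t_\gamma$ maps $\breve W_x$ to $\breve W_{\gamma x}$, whence $t_\gamma\nu(c')=\nu(\gamma c')t_\gamma$ for all $c'$. Thus $\rho(c,\gamma)=\nu(c)t_\gamma$ defines a representation of $\Kt_{K/F}$ on $W$, and $\Phi_K(W)=V$ by \eqref{DefT}.

\subsection{Every isoshtuka splits}
\begin{lemma}\label{Splitting}
Every isoshtuka is $K$-split for some finite Galois extension $K/F$.
\end{lemma}
\begin{proof}
Write $V=\breve F^r$ and $\varphi=g\sigma$, and choose $n$ with $g\in\GL_r(F\otimes_kk_n)$. The matrix $\Pi_n=g\,\sigma(g)\cdots\sigma^{n-1}(g)$ is killed by a monic polynomial over $F$, say with distinct roots $\xi_1,\dots,\xi_l$ in an algebraic closure. If $m$ is a large power of the characteristic, then $\prod_i(T-\xi_i^m)$ is a separable polynomial over $F$ that kills $\Pi_n^m=\Pi_{mn}$. So we may assume that $\Pi_n$ itself is killed by a separable polynomial over $F$. Let $K$ split this polynomial and contain a field with $q^n$ elements.

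The subspace $M=(K\otimes_kk_n)^r$ of $V_K$ is stable under $\varphi$. On it, $\varphi$ is $K$-linear and $\varphi^n=\Pi_n$ is diagonalizable over $K$. We have $K\otimes_kk_n=\prod_{i\in\zz/n\zz}K\epsilon_i$, with idempotents $\epsilon_i$ satisfying $\sigma(\epsilon_i)=\epsilon_{i+1}$. Choose a $K$-basis $u_1,\dots,u_r$ of $\epsilon_0M$ with $\varphi^n(u_j)=\lambda_ju_j$ and $\lambda_j\in K^\times$. Since $\varphi^i$ maps $\epsilon_0M$ isomorphically onto $\epsilon_iM$, the vectors
\[
e_j=u_j+\varphi(u_j)+\dots+\varphi^{n-1}(u_j)
\]
form a basis of $M$ over $K\otimes_kk_n$, and hence of $V_K$ over $\breve K$. They satisfy $\varphi(e_j)=(\lambda_j\epsilon_0+1-\epsilon_0)\,e_j$.
\end{proof}

\subsection{Transition maps}\label{SecTransition}
Let $K\subset L$. By \eqref{Change}, the homomorphisms $b_K$ and $\iota^*(b_L)$ from $X_K$ to $\breve L^\times$ both become $\iota$ after composition with $\kappa_L$. By Proposition \ref{LangSeqs}(c) and the freeness of $X_K$, there is $h\in\D_{K/F}(\breve L)$ with
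\begin{equation}\label{DefH}
\iota^*(b_L)=b_K\cdot h/\sigma(h).
\end{equation}
The inflated extension is
\[
\Kt_{K/F}^{\infl}=\big\{(c,\gamma)\in\D_{K/F}(\breve L)\rtimes\Gamma_{L/F}\;\big|\;c/\sigma(c)=\gamma(b_K)/b_K\big\},
\]
since this group is an extension of $\Gamma_{L/F}$ by $\D_{K/F}(L)$ containing the pullback of $\Kt_{K/F}$. By \eqref{DefH}, applying $\iota^*$ and then conjugating by $h$ defines a transition map
\[
\eta(c,\gamma)=\big(\iota^*(c)\,h/\gamma(h),\ \gamma\big).
\]

Let $W$ be a representation of $\Kt_{K/F}$. Both $\Phi_K(W)_L$ and $\Phi_L(\eta^*W)_L$ have the underlying module $W\otimes_K\breve L$. On the first, $\varphi=\nu(b_K)\sigma$, and $t_\gamma$ is given by \eqref{DefT} for the action of $\Kt_{K/F}^{\infl}$. On the second, the corresponding operators are
\[
\nu(\iota^*b_L)\,\sigma=\nu(h)\,\varphi\,\nu(h)^{-1},
\qquad
\nu(\iota^*c)^{-1}\rho(\eta(c,\gamma))=\nu\big(h/\gamma(h)\big)\,t_\gamma=\nu(h)\,t_\gamma\,\nu(h)^{-1}.
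\]
Therefore $\nu(h)$ descends to an isomorphism of tensor functors $\Phi_K\simeq\Phi_L\circ\eta^*$.

\subsection{Conclusion}
By Section \ref{SecChoices}, we may use these transition maps in \eqref{Colimit}. The colimit is taken along a tower, so the isomorphisms just constructed for consecutive steps assemble the $\Phi_{K_n}$ into a tensor functor $\Rep(\Kt_F)\to\Isosht_F$. It is fully faithful because each $\Phi_{K_n}$ is, and it is essentially surjective by Lemma \ref{Splitting}. Theorem \ref{Comparison} is proved. \qed

\section{Isoshtukas with $G$-structure}\label{SecG}
Let $G$ be a linear algebraic group over $F$, not necessarily connected. An isoshtuka with $G$-structure is an exact $F$-linear tensor functor $\Rep(G)\to\Isosht_F$. It remains to establish the second half of Theorem \ref{Main}.

\begin{theorem}\label{BFG}
The functors $\Phi_K$ induce a bijection from $B(F,G)$ to the set of isomorphism classes of isoshtukas with $G$-structure.
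\end{theorem}

\subsection{Semisimplicity}
We first note a consequence of Theorem \ref{Comparison}. Its first assertion is part of Drinfeld's classification.

\begin{lemma}\label{Semisimple}
The category $\Isosht_F$ is semisimple, and subquotients of $K$-split isoshtukas are $K$-split.
\end{lemma}
\begin{proof}
For representations $W$ and $W'$ of $\Kt_{L/F}$, conjugation defines a semilinear action of $\Gamma_{L/F}$ on the $L$-space of graded maps $W\to W'$. Its invariants are the morphisms. By Galois descent $\Hom(W,-)$ is exact, so $\Rep(\Kt_{L/F})$ is semisimple. Every short exact sequence of isoshtukas comes from such a category, and hence splits. A subquotient of $\Phi_K(W)$ is thus the image of an idempotent, and this idempotent comes from $W$ by full faithfulness.
\end{proof}

\subsection{Proof of Theorem \ref{BFG}}
Following \cite[\S2]{Kot}, an algebraic cocycle of $\Kt_{K/F}$ in $G(K)$ consists of a homomorphism $\nu:\D_{K/F}\to G$ over $K$ and a $1$-cocycle $w\mapsto g_w$ of $\Kt_{K/F}$ in $G(K)$, such that $g_d=\nu(d)$ for $d\in\D_{K/F}(K)$ and $\Int(g_w)\circ\gamma(\nu)=\nu$ for $w$ above $\gamma$. The set $B(F,G)$ is the colimit over $K$ of the sets of $G(K)$-orbits of algebraic cocycles. To pass from $K$ to $L$, one extends the cocycle to $\Kt_{K/F}^{\infl}$ by means of $\nu$ and pulls it back along $\eta$.

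An algebraic cocycle defines a tensor functor $\Rep(G)\to\Rep(\Kt_{K/F})$. It sends $U$ to $U\otimes_FK$, graded by $\nu$, with $\rho(w)=g_w\circ(1\otimes\gamma)$. This construction is compatible with passing from $K$ to $L$. Since $G$ is the group scheme of tensor automorphisms of the forgetful functor on $\Rep(G)$ \cite[Proposition 2.8]{DM}, it identifies algebraic cocycles with the tensor functors to $\Rep(\Kt_{K/F})$ that lift $U\mapsto U\otimes_FK$, and it identifies $G(K)$-orbits with isomorphism classes. Now compose with $\Phi_K$. By full faithfulness, the resulting map from $B(F,G)$ to isomorphism classes of isoshtukas with $G$-structure is injective.

For surjectivity, let $\Psi$ be an isoshtuka with $G$-structure and let $U_0$ be a faithful representation of $G$. Choose $K$ such that $\Psi(U_0\oplus U_0^\vee)$ is $K$-split. Every representation of $G$ is a subquotient of a direct sum of tensor powers of $U_0\oplus U_0^\vee$ \cite[Proposition 2.20]{DM}. By Lemma \ref{Semisimple}, $\Psi$ factors through $\Rep(\Kt_{K/F})$ up to isomorphism. Forgetting the action gives a fibre functor on $\Rep(G)$ over $K$, whose isomorphisms with $U\mapsto U\otimes_FK$ form a $G$-torsor over $K$ \cite[Theorem 3.2]{DM}. As $G$ is smooth, this torsor has a point over a finite separable extension of $K$. After enlarging $K$, the functor $\Psi$ therefore comes from an algebraic cocycle. \qed

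\begin{thebibliography}{99}

\bibitem{AT} E. Artin and J. Tate, \emph{Class field theory}, AMS Chelsea Publishing, Providence, RI, 2009.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{The pro-\'etale topology for schemes}, Ast\'erisque \textbf{369} (2015), 99--201.

\bibitem{Burns} D. Burns, \emph{On the values of equivariant zeta functions of curves over finite fields}, Doc. Math. \textbf{9} (2004), 357--399.

\bibitem{Crew} R. Crew, \emph{Weil groups and $F$-isocrystals}, arXiv:1710.05707.

\bibitem{Del} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 111--195.

\bibitem{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 101--228.

\bibitem{Dil} P. Dillery, \emph{Moduli of $G$-bundles on rigid gerbes over affine curves}, arXiv:2602.19382.

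\bibitem{Dr} V. G. Drinfeld, \emph{The proof of Petersson's conjecture for $\GL(2)$ over a global field of characteristic $p$}, Funct. Anal. Appl. \textbf{22} (1988), 28--43.

\bibitem{HK} P. Hamacher and W. Kim, \emph{On $\mathsf{G}$-isoshtukas over function fields}, Selecta Math. (N.S.) \textbf{27} (2021); arXiv:2003.07389.

\bibitem{Iak} S. Iakovenko, \emph{Representations of the Kottwitz gerbes}, arXiv:2205.06510.

\bibitem{Kot} R. E. Kottwitz, \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem{Lang} S. Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem{LH} S. D. Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem{Serre} J.-P. Serre, \emph{Local fields}, Graduate Texts in Mathematics \textbf{67}, Springer, 1979.

\bibitem{Tate} J. Tate, \emph{The cohomology groups of tori in finite Galois extensions of number fields}, Nagoya Math. J. \textbf{27} (1966), 709--719.

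\end{thebibliography}
\end{document}
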